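\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ireg}{I_{\rm reg}}
\newcommand{\Ieff}{I_{\rm eff}}

\title{Anisotropic simplicial cosmology with a scalar field\\ and independent interior edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the no-boundary wave function on the cone over any triangulated closed three-manifold, with a cosmological constant and a massive scalar field, assuming no symmetry of the boundary data. We construct an explicit contour without boundary, prove that the path integral converges on it, and derive its oscillatory late-time form with an error bound. With one interior edge length this is done for every boundary geometry. We also integrate over all interior edge lengths independently. In that case convergence holds for all sufficiently small anisotropies, and under a nondegeneracy condition the late-time wave function is a finite sum over the vertices of a polyhedron.
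\end{abstract}

\section{Introduction}

The no-boundary proposal \cite{HH} defines the state of the Universe as a sum over compact four-geometries. The sum over real Euclidean metrics diverges, so a complex contour has to be supplied. The usual requirements are that the integral converge and that it oscillate for large universes, with a phase given by the action of a classical Lorentzian spacetime \cite{H3,HaHa}.

Regge calculus \cite{Regge} allows these requirements to be tested on finite-dimensional integrals \cite{H1}. On the simplest complexes, the cones, there is still one integration for each boundary vertex. The standard approximation makes all the interior edges equal, and imposes enough symmetry on the boundary to write the action in closed form.

Hartle \cite{H3} found a suitable contour for the cone over the equilateral five-vertex triangulation $\alpha_4$ of $S^3$. Birmingham \cite{B} extended it to equilateral boundaries of any topology. Anisotropy was introduced by Louko and Tuckey \cite{LT} in three dimensions and by Furihata \cite{F} in four. Correia da Silva and Williams added a massive scalar field, first to the isotropic models \cite{CW1} and then to Furihata's \cite{CW}. The latter paper is our starting point. It has two boundary lengths, one interior length and a homogeneous boundary field. Its contour is located numerically, and its wave function is a saddle-point approximation without an error estimate. The later models of \cite{CW2} also have one interior length. More recently, Dittrich, Gielen and Schander \cite{DGS} and Asante, Dittrich and Padua-Arg\"uelles \cite{ADP} studied Lorentzian contours and the complex Regge action in symmetry-reduced cosmologies. Borissova et al.\ \cite{BDQS} obtained finite expectation values on the cone over $\alpha_4$ without a cosmological constant, after setting the interior lengths equal. Jia \cite{Jia} treated complex contours with several edge variables numerically, in two dimensions.

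We remove the symmetry assumptions in two steps. In Model A we keep one interior length but allow any triangulation, any boundary lengths and any boundary field. This contains the model of \cite{CW}, whose late-time wave function we obtain explicitly and with proof. In Model B every interior length is integrated independently, so the Regge path integral on the cone is not truncated at all. Here the boundary lengths must be close to one another, but are otherwise arbitrary. We know of no earlier construction of a convergent contour, with controlled late-time behaviour, for this integral. For both models we obtain Lorentzian solutions (Theorem~\ref{T1}), convergence (Theorem~\ref{T2}) and the late-time wave function (Theorem~\ref{T3}). The main new ingredient is Lemma~\ref{L1}, which shows that an explicit cone of complex lengths avoids all degenerate tetrahedra and four-simplices.

\section{General Regge Formalism}

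Let $K$ be a connected closed combinatorial three-manifold, with vertices $v,w$, edges $e$, triangles $f$ and tetrahedra $\tau$. Spacetime is the cone $0*K$. A boundary edge has squared length $aL_e^2$, and the interior edge $[0v]$ has squared length $ar_v^2$. The $L_e$ are fixed and make every $\tau$ a nondegenerate Euclidean tetrahedron. The late Universe is the limit $a\to\infty$. The field has real boundary values $\phi_v$, the value $\phi_0$ at the apex, and mass $m>0$. We put $16\pi G=1$ and $\Lambda=3H^2>0$, so that the variable $S$ of \cite{CW} is $H^2a$. All geometrical quantities below are evaluated at $a=1$.

We use the familiar geometry of weighted simplices (see e.g.\ \cite{Gl}). The apex lies at height $h_\sigma$ above a point $o_\sigma$ in the span of a boundary simplex $\sigma$. Let $c_\sigma$ and $\rho_\sigma$ be the circumcentre and circumradius, and $s$ the affine function on $\sigma$ with $s(v)=r_v^2$. Solving $|v-o_\sigma|^2+h_\sigma^2=r_v^2$ gives
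\begin{equation}\label{height}
o_\sigma=c_\sigma-\tfrac12\nabla s,\qquad h_\sigma^2=s(c_\sigma)-\rho_\sigma^2-\tfrac14\nabla s\cdot\nabla s .
\end{equation}
For an edge $e=[vw]$ this is Heron's formula,
\begin{equation}\label{heron}
4L_e^2h_e^2=-y_e\,(L_e+r_v+r_w)\bigl(L_e^2-(r_v-r_w)^2\bigr),\qquad y_e=L_e-r_v-r_w .
\end{equation}
Let $u_{ef}$ be the signed distance of $o_f$ from $e$, and $u_{f\tau}$ that of $o_\tau$ from $f$, both positive inwards. Then $h_e^2=h_f^2+u_{ef}^2$ and $h_f^2=h_\tau^2+u_{f\tau}^2$.

Let the faces $f,f'$ of $\tau$ meet at $e$ with dihedral angle $\alpha_{e\tau}$. The four-simplex $0*\tau$ has dihedral angles $\theta_{e\tau}$ at $0*e$ and $\chi_{f\tau}$ at $f$. Spherical trigonometry in the space orthogonal to $e$, and plane trigonometry in the space orthogonal to $f$, give
\begin{equation}\label{angles}
e^{\pm i\theta_{e\tau}}=\frac{h_e^2\cos\alpha_{e\tau}-u_{ef}u_{ef'}\pm ih_eh_\tau\sin\alpha_{e\tau}}{h_fh_{f'}},\qquad
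e^{\pm i\chi_{f\tau}}=\frac{u_{f\tau}\pm ih_\tau}{h_f}.
\end{equation}
The triangle $0*e$ has area $L_eh_e/2$, and $0*\tau$ has volume $V_\tau=|\tau|h_\tau/4$. As in \cite{CW}, each four-simplex gives a fifth of its volume to each of its vertices and a tenth to each of its edges. The Euclidean action is then
\begin{align}
I={}&-a\sum_eL_eh_e\Bigl(2\pi-\sum_{\tau\supset e}\theta_{e\tau}\Bigr)-2a\sum_f|f|\Bigl(\pi-\sum_{\tau\supset f}\chi_{f\tau}\Bigr)\nonumber\\
&+\sum_\tau V_\tau\Bigl[a^2\lambda_\tau+\frac{a^2m^2\phi_0^2}{10}+\frac a{20}\Bigl(\sum_{v\in\tau}\frac{(\phi_0-\phi_v)^2}{r_v^2}+X_\tau\Bigr)\Bigr],\label{action}
\end{align}
where
\[
\lambda_\tau=6H^2+\frac{m^2}{10}\sum_{v\in\tau}\phi_v^2>0,\qquad X_\tau=\sum_{[vw]\subset\tau}\frac{(\phi_v-\phi_w)^2}{L_{vw}^2}.
\]
If there are $n$ independent interior lengths $r_1,\dots,r_n$, we take the measure of \cite{CW} for each of them:
\begin{equation}\label{psi}
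\Psi=\int e^{-I}\,d\phi_0\prod_{k=1}^n\frac{a\,d(r_k^2)}{2\pi i}.
\end{equation}
Below, $c$ and $C$ denote positive constants that may depend on $K$, $L_e$, $\phi_v$, $m$ and $H$, but not on $a$ or on the integration variables.

\section{The Model}

We treat two cases together.
\begin{itemize}
\item \emph{Model A.} All $r_v$ are equal, so $n=1$. The $L_e$ are arbitrary. We put $r^\circ=\frac12\min_eL_e$.
\item \emph{Model B.} All $r_v$ are independent, and $|L_e-1|\le\varepsilon$. We put $r^\circ=(\frac12,\dots,\frac12)$.
\end{itemize}
In $\mathbb R^n$ define the polyhedron and the cone
\[
Q=\{r:\ y_e\ge0\ \text{for all }e\},\qquad \cC=\{x:\ x_v+x_w\ge0\ \text{for all edges }[vw]\}.
\]
Every vertex of $K$ lies in a triangle, so $Q$ contains no line. Hence $Q=Z_0-\cC$, where $Z_0$ is the convex hull of the vertices of $Q$. Label the facets of $Q$ by $j=1,\dots,q$. Facet $j$ is $\{y_j=0\}$, where $y_j=y_e$ for $e$ in a set $\cE_j$ of edges. In Model A there is one facet, and $\cE_1$ consists of the shortest edges. In Model B each edge defines its own facet.

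Let $Z=\{r\in Q:\ |r-r^\circ|\le\delta\}$, in the maximum norm. The small number $\delta$ is fixed in Lemma~\ref{L1}. In Model B, Cramer's rule puts the vertices of $Q$ within $C_K\varepsilon$ of $r^\circ$. We take $\varepsilon\le\delta$ so small that $C_K\varepsilon<\delta$. This condition depends only on $K$.

For small $\delta$ we have on $Z$
\begin{equation}\label{signs}
h_e^2\le0,\qquad h_f^2<0,\qquad h_\tau^2<0,\qquad u_{ef}>0\ \text{ if } e\in\textstyle\bigcup_j\cE_j .
\end{equation}
In Model B the strict inequalities follow by continuity from the equilateral case. In Model A they hold because $\rho_f,\rho_\tau>r^\circ$, and because the angle opposite a shortest side is acute. Thus $Z$ consists of Lorentzian cones whose interior triangles are timelike or null. On $Z$ we take
\begin{equation}\label{branch}
h_\sigma=ik_\sigma,\quad k_\sigma\ge0,\qquad\theta_{e\tau}\in[0,\pi),\qquad\chi_{f\tau}=\frac\pi2+i\,\mathrm{arcsinh}\frac{u_{f\tau}}{k_f}.
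\end{equation}
These are the principal values on the upper side of the cut, which is the first sheet of \cite{CW}. With them $I$ is purely imaginary for real $\phi_0$.

\subsection{Asymptotic Behaviour of the Action}

We continue the action to the complex lengths
\begin{equation}\label{cplx}
r=z+\zeta x,\qquad (z,x)\in Z\times\cC,\qquad\zeta=e^{i\pi/3}.
\end{equation}
The parameter set $Z\times\cC$ is convex, so continuous roots and logarithms of nonvanishing functions on it are single-valued. For a triangle or tetrahedron $\sigma$ put
\[
|x|_\sigma=\max_{v\in\sigma}|x_v|,\qquad M_\sigma=1+|x|_\sigma+\max_{v,w\in\sigma}|x_v^2-x_w^2|,\qquad M=\max_\tau M_\tau .
\]

\begin{lemma}\label{L1}
If $\delta$ is small enough, then for every triangle or tetrahedron $\sigma$ the root $h_\sigma=ik_\sigma$ extends continuously to $Z\times\cC$, and
\[
cM_\sigma\le|h_\sigma|\le CM_\sigma,\qquad \re h_\sigma\ge c\min(1,|x|_\sigma)\,M_\sigma .
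\]
\end{lemma}

\begin{proof}
Write $t=|x|_\sigma$. The principal square root satisfies $\re\sqrt\xi\ge{\rm dist}(\xi,(-\infty,0])/(2\sqrt{|\xi|})$. So it is enough to prove, for some $t_0>0$:
\begin{itemize}
\item[(i)] $cM_\sigma^2\le|h_\sigma^2|\le CM_\sigma^2$;
\item[(ii)] $\im h_\sigma^2\ge ct$ for $t\le t_0$;
\item[(iii)] ${\rm dist}(h_\sigma^2,(-\infty,0])\ge cM_\sigma^2$ for $t\ge t_0$.
\end{itemize}
In Model A, $h_\sigma^2=(z+\zeta x)^2-\rho_\sigma^2$ has imaginary part $\frac{\sqrt3}2(2zx+x^2)$ with $x\ge0$, and all three are immediate.

For Model B, first let $L_e=1$ and $z=r^\circ$. Let $\sigma$ have $\ell=3$ or $4$ vertices, and let a bar denote the average over them. For each edge put $p=x_v+x_w\ge0$ and $d=x_v-x_w$. Then (\ref{height}) reads
\[
h_\sigma^2=-b+\zeta\bar x+\zeta^2\,\overline{x^2}-\frac{\zeta^2}{2\ell}\sum d^2(1+\zeta p)^2,
\]
where the sum is over the edges of $\sigma$, and $b=\frac1{12}$ for $\ell=3$, $b=\frac18$ for $\ell=4$. Since $\zeta=1+\zeta^2$ and $\zeta^3=-1$, we have $h_\sigma^2=J_2+\zeta^2J_1$ with the real coefficients
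\begin{equation}\label{JJ}
J_1=\bar x+\overline{x^2}-\frac1{2\ell}\sum d^2(1-p^2),\qquad J_2=-b+\bar x+\frac1{2\ell}\sum d^2p\,(2+p).
\end{equation}

Any $\ell-1$ of the $x_v$ have nonnegative sum, and $-x_v\le x_w$. Hence $t\le\ell\bar x$, and $\overline{x^2}\le9\bar x^2$ for $\ell=3$. For $\ell=4$ we have the better bound $\overline{x^2}\le4\bar x^2$, which is equivalent to $\sum_{v<w}x_vx_w\ge0$. Indeed, if $x_1<0$ then the other three entries are at least $|x_1|$, so $x_2x_3+x_3x_4+x_4x_2\ge|x_1|(x_2+x_3+x_4)$. Using $\sum d^2=\ell^2(\overline{x^2}-\bar x^2)$ we find $J_1\ge\bar x-3\bar x^2$ for $\ell=3$ and $J_1\ge\bar x-2\bar x^2$ for $\ell=4$. Therefore
\[
J_1\ge\tfrac34\bar x\quad\text{if }\bar x\le b,\qquad\qquad J_2>0\quad\text{if }\bar x>b .
\]
This proves (ii), and shows that $h_\sigma^2\notin(-\infty,0]$ for $t>0$. By compactness, (i) and (iii) follow for bounded $t$.

For large $t$, put $\Sigma=\sum d^2p^2=\sum(x_v^2-x_w^2)^2$. If $\Sigma\ge t^2$, then $J_2\ge\Sigma/8-b\ge cM_\sigma^2$. If $\Sigma<t^2$, then $M_\sigma\le Ct$ and every $|x_v|$ is within $1$ of $t$. At most one entry is negative, so up to order $x=t(\pm1,1,\dots,1)+O(1)$. It follows that
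\[
J_1=\frac\Sigma{2\ell}+O(t)+\begin{cases}t^2&\text{for the sign }+,\\ -\frac{\ell-2}{\ell}\,t^2&\text{for the sign }-,\end{cases}
\]
and so $|J_1|\ge t^2/6-O(t)$. In both cases $|J_1|+\max(J_2,0)\ge cM_\sigma^2$. This gives (iii) and the lower bound in (i). The upper bound is clear from (\ref{JJ}).

Finally, move $z$ and the $L_e$ by at most $\delta$. Each $r_v^2$ changes by $O(\delta M_\sigma)$, the differences $r_v^2-r_w^2$ are $O(M_\sigma)$, and the coefficients in (\ref{height}) change by $O(\delta)$. So $h_\sigma^2$ changes by $O(\delta M_\sigma^2)$. The change is real at $x=0$, so its imaginary part is $O(\delta t)$ for $t\le1$. Hence (i)--(iii) persist for small $\delta$.
\end{proof}

Next consider the edges. On (\ref{cplx}), $y_e(r)=y_e(z)-\zeta(x_v+x_w)$ lies in the sector $-2\pi/3\le\arg y_e\le0$. The other linear factors in (\ref{heron}) have the form $(\text{positive})+\zeta\,(\text{real})$ and cannot vanish. So $h_e$ is $\sqrt{y_e}$ times a nonvanishing analytic function. Also $|h_e|\le CM_\sigma$ for $\sigma\supset e$, by (\ref{height}).

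\begin{lemma}\label{L2}
The angles (\ref{branch}) extend continuously to $Z\times\cC$, with $|\theta_{e\tau}|\le C$ and $|\chi_{f\tau}|\le CM$. For $e\in\cE_j$, the product $h_e\theta_{e\tau}$ is analytic in $r$ across $y_j=0$.
\end{lemma}

\begin{proof}
The expressions (\ref{angles}) are continuous by Lemma~\ref{L1}, and the two signs give reciprocal values. So they never vanish, and the angles extend. We have $|u_{ef}|\le CM_f$, $|h_e|\le C\min(M_f,M_{f'})$ and $|h_\tau|\le C\max(M_f,M_{f'})$. Thus $|e^{\pm i\theta}|\le C$, and similarly $|e^{\pm i\chi}|\le CM$. This bounds the imaginary parts.

Along the path $z+t\zeta x$, $0\le t\le1$, the quantity $\re\cos2\theta=\cos(2\re\theta)\cosh(2\im\theta)$ is a rational function of $t$ of bounded degree. It vanishes identically or has boundedly many zeros, so $\re\theta$ changes by a bounded amount. The same argument applies to $\chi$.

The part of $Z\times\cC$ where $y_j=0$ is convex, and $\sin\theta_{e\tau}=0$ on it. At its points with $x=0$ we have $\theta_{e\tau}=0$, by (\ref{angles}) and (\ref{signs}). So $\theta_{e\tau}=0$ on all of it. Nearby, $\theta_{e\tau}=\arcsin(h_eh_\tau\sin\alpha_{e\tau}/h_fh_{f'})$ is odd in $h_e$, and $h_e\theta_{e\tau}$ is even.
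\end{proof}

Hence $I=\Ireg-a\sum_jB_j$, where $B_j=2\pi\sum_{e\in\cE_j}L_eh_e$ and $\Ireg$ is analytic across every hyperplane $y_j=0$. Going once round $y_j=0$ reverses the sign of $B_j$ and changes nothing else. We obtain $2^q$ sheets,
\begin{equation}\label{sheets}
I_\kappa=\Ireg-a\sum_j\kappa_jB_j,\qquad\kappa_j=\pm1 .
\end{equation}
The physical sheet has all $\kappa_j=1$. Setting $\kappa_j=-1$ lowers the deficit angles at the triangles $0*e$, $e\in\cE_j$, by $4\pi$.

The dependence on $\phi_0$ is through $D\phi_0^2-2E\phi_0$, where
\[
D=\frac{m^2a^2}{10}\sum_\tau V_\tau+\frac a{20}\sum_\tau V_\tau\sum_{v\in\tau}r_v^{-2},\qquad E=\frac a{20}\sum_\tau V_\tau\sum_{v\in\tau}\phi_vr_v^{-2}.
\]
By Lemma~\ref{L1}, any fixed positive combination of the $V_\tau$ has real part at least $c\min(1,|x|)M$. For small $|x|$ its imaginary part is at least $c$. Also $|r_v|\ge\frac{\sqrt3}2z_v\ge c$. So for large $a$ we have $|D|\ge ca^2M$ and $|E^2/D|\le CM$. Define
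\[
\Ieff=\Ireg|_{\phi_0=0}-E^2/D,\qquad iU=\sum_\tau\lambda_\tau V_\tau .
\]
The two lemmas then give the basic estimates, valid on all of $Z\times\cC$:
\begin{equation}\label{basic}
\re(iU)\ge c\min(1,|x|)\,M,\qquad|\Ieff-ia^2U|+a\sum_j|B_j|\le CaM .
\end{equation}

Uniformly on a complex neighbourhood of $Z$,
\begin{equation}\label{expand}
\Ieff=i\bigl(a^2U+aR+P\bigr)+O(a^{-1}).
\end{equation}
The functions $U,R,P$ are analytic, and real on $Z$. With $\cV_\tau=|\tau|k_\tau/4$ and $\cV=\sum_\tau\cV_\tau$, they are $U=\sum_\tau\lambda_\tau\cV_\tau>0$ and
\begin{align*}
R={}&\sum_eL_ek_e\sum_{\tau\supset e}\theta_{e\tau}-2\pi\!\!\sum_{e\notin\cup\cE_j}\!\!L_ek_e+2\sum_{f\subset\tau}|f|\,\mathrm{arcsinh}\frac{u_{f\tau}}{k_f}+\sum_\tau\frac{\cV_\tau}{20}\Bigl(\sum_{v\in\tau}\frac{\phi_v^2}{r_v^2}+X_\tau\Bigr),\\
P={}&-\frac1{40m^2\cV}\Bigl(\sum_\tau\cV_\tau\sum_{v\in\tau}\frac{\phi_v}{r_v^2}\Bigr)^2 .
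\end{align*}
On $Z$ we write $B_j=ib_j$ with $b_j\ge0$. Expanding the first estimate in (\ref{basic}) to first order in $x$ shows that
\begin{equation}\label{mono}
dU(-x)>0\quad\text{on }Z,\qquad\text{for }0\ne x\in\cC .
\end{equation}

\section{Classical Solutions}

For the solutions and the late-time expansion, though not for convergence, we assume the following nondegeneracy condition.
\begin{itemize}
\item[(ND)] Exactly $n$ facets meet at each vertex of $Q$. If $\omega$ is the direction of a bounded edge of $Q$, then $dU(\omega)\ne0$ throughout $Z_0$.
\end{itemize}
In Model A this always holds, since $Q$ is a half-line. Section~\ref{ex} shows that it holds for the data of \cite{CW} in Model B, and generically for suitable triangulations of every three-manifold.

Let $z$ be a vertex of $Q$ and $T_z$ the set of facets through it. The $y_j$, $j\in T_z$, are coordinates near $z$. Put
\begin{equation}\label{mug}
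\mu_j=\frac{\partial U}{\partial y_j}(z),\qquad g_j=2\pi\sum_{[vw]\in\cE_j}\sqrt{2z_vz_wL_{vw}},\qquad\Delta_z=\Bigl|\det\frac{\partial y}{\partial r}\Bigr| .
\end{equation}
By (\ref{heron}), $b_j=\sqrt{y_j}\,(g_j+O(y))$. By (ND) and (\ref{mono}), every $\mu_j$ is nonzero.

On each edge direction of $Q$, the sign of $dU$ is constant over $Z_0$. So it agrees with the sign of a fixed linear function, which is bounded below on $Q$ and constant on no edge. Exactly one vertex $z_*$, the minimum of that function, therefore has all $\mu_j>0$. From any other vertex a descending path of bounded edges leads to $z_*$, so
\begin{equation}\label{min}
U(z_*)<U(z)\qquad\text{for all vertices }z\ne z_* .
\end{equation}

\begin{theorem}\label{T1}
Assume (ND) and let $a$ be large. Let $z$ be a vertex of $Q$, and let $\kappa$ be any sheet with $\kappa_j=\sgn\mu_j$ for $j\in T_z$. Then $I_\kappa$ has a nondegenerate real Lorentzian stationary point with
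\[
y_j=\frac{g_j^2}{4\mu_j^2a^2}+O(a^{-3})\quad(j\in T_z),\qquad\phi_0=O(a^{-1}).
\]
Exactly one of these points lies on the physical sheet and so solves the Regge equations. It is near $z_*$. In Model A it is the only real solution on that sheet with timelike interior triangles.
\end{theorem}

\begin{proof}
The field equation gives $\phi_0=E/D=O(a^{-1})$. Put $t_j=\kappa_ja\sqrt{y_j}$ for $j\in T_z$. By (\ref{expand}), on bounded sets of $t$,
\begin{equation}\label{local}
-iI_\kappa=a^2U(z)+a\Bigl(R(z)-\sum_{j\notin T_z}\kappa_jb_j(z)\Bigr)+P(z)+\sum_{j\in T_z}(\mu_jt_j^2-g_jt_j)+O(a^{-1}).
\end{equation}
This function is real and analytic in $t$, and the error bound holds with derivatives. On any sufficiently large fixed ball the implicit function theorem gives exactly one stationary point for large $a$. It is nondegenerate, and $t_j=g_j/2\mu_j+O(a^{-1})$. All the $\kappa_j$ can be positive only if $z=z_*$.

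For uniqueness in Model A, let $\xi=r^2<(r^\circ)^2$, $\xi\neq0$, so that $k_\sigma=(\rho_\sigma^2-\xi)^{1/2}$. By the Schl\"afli identity \cite{Regge}, continued analytically, the angles need not be differentiated. The first line of (\ref{action}) therefore contributes
\[
a\sum_e\frac{L_e}{2k_e}\Bigl(2\pi-\sum_{\tau\supset e}\theta_{e\tau}\Bigr)\le\frac{Ca}{k_{\min}}
\]
to $\partial_\xi(-iI)$, where $k_{\min}=\min_ek_e$. Both $k_\tau$ and $k_\tau/\xi$ have negative derivative, since $\partial_\xi(k_\tau/\xi)=-(2\rho_\tau^2-\xi)/(2k_\tau\xi^2)$. So for real $\phi_0$ the second line contributes at most $-ca^2/k_\tau$, for any fixed $\tau$. A solution thus has $k_{\min}\le Ck_\tau/a$. As $k_\tau^2-k_{\min}^2$ is constant, $k_{\min}=O(a^{-1})$. Then $t_1$ is bounded, and the local uniqueness applies.
\end{proof}

\section{The Integration Contour}

Choose Lipschitz, piecewise smooth maps $z:Q\to Z$ and $x:Q\to\cC$ with $r=z(r)-x(r)$. Such maps exist. Triangulate $Q$ without new vertices or rays, and on each cell write $r$ as a convex combination of its vertices plus a nonnegative combination of its rays. Define
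\begin{equation}\label{Gamma}
\Gamma(r)=z(r)+\zeta\,x(r),\qquad r\in Q,
\end{equation}
with the standard orientation of $Q\subset\mathbb R^n$. On the facet of an edge $[vw]$, the nonnegative numbers $y_j(z)$ and $x_v+x_w$ add up to zero, so both vanish. Hence $\Gamma$ maps facet $j$ into the complex hyperplane $y_j=0$.

Place a copy of $\Gamma$ on each sheet (\ref{sheets}), with orientation $\prod_j\kappa_j$. Over each point let $\phi_0$ run along the line $E/D+D^{-1/2}\mathbb R$, with $\arg D^{-1/2}=-\pi/4$ on $Z$. Along facet $j$ the copies with $\kappa_j=\pm1$ meet with opposite orientations. The resulting contour therefore has no boundary. As in \cite{H3,CW}, we add the complex conjugate contribution. Doing the $\phi_0$ integral and the sum over sheets in (\ref{psi}), we get $\Psi=2\re\Psi_+$ with
\begin{equation}\label{psiplus}
\Psi_+=\Bigl(\frac a{\pi i}\Bigr)^n\int_\Gamma\sqrt{\frac\pi D}\;e^{-\Ieff}\prod_{j=1}^q2\sinh(aB_j)\prod_{k=1}^nr_k\,dr_k .
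\end{equation}
For the model of \cite{CW} with $\beta>1$, our two sheets are the first and third sheets of that paper, on which its numerical contour ends. Turning back round the branch point of a null triangle is the device of \cite{H3,F}. Here it is applied to all facets at once.

\begin{theorem}\label{T2}
In both models there is an $a_0$ such that, for $a>a_0$, the integral (\ref{psi}) converges absolutely on this contour. Its value does not depend on the maps $z(r),x(r)$. The same holds if the measure is multiplied by any polynomial in the interior lengths.
\end{theorem}

\begin{proof}
On every sheet, (\ref{basic}) bounds the integrand by a polynomial in $|x|$ times
\[
\exp\bigl[-ca^2\min(1,|x|)M+CaM\bigr]
\]
times the Gaussian along the $\phi_0$ line. The Jacobian of $\Gamma$ is bounded, and $M\ge|x|\ge|r|-C$. This proves convergence.

The admissible pairs of maps form a convex set. The linear homotopy between two of them stays within (\ref{cplx}) and keeps each facet in its hyperplane, where the integrand vanishes. It obeys the same bound at infinity. Stokes' theorem gives the independence.
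\end{proof}

In Model A the threshold is explicit. There $D=(m^2a^2/10+a/5r^2)\sum_\tau V_\tau$ is nonzero on $\Gamma$ for all $a>0$. The functions (\ref{angles}) for $\theta$ are analytic at $r^2=\infty$, and $\theta_{e\tau}\to\alpha_{e\tau}$ along the negative $r^2$ axis, hence throughout the upper half-plane. So $I_\kappa$ is a real multiple of $r$ plus $O(1)$ at infinity, and the multiple is smallest on the physical sheet. It is positive, and the integral converges, whenever $a>0$ and
\[
a\sum_\tau\frac{\lambda_\tau|\tau|}4>\sum_eL_e\Bigl(2\pi-\sum_{\tau\supset e}\alpha_{e\tau}\Bigr)-\frac1{80}\sum_\tau|\tau|X_\tau .
\]
For the data of \cite{CW} this is their condition $S>S^I_{crit}(cl)$.

\subsection{The Late-Time Wave Function}

The integral localises at the vertices of $Q$, as the integral of an exponential over a polyhedron does in Brion's formula \cite{Br}.

\begin{theorem}\label{T3}
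Assume (ND). As $a\to\infty$,
\begin{equation}\label{main}
\Psi=\frac2{a^{n+1}}\sum_{z}A_z\Bigl[\prod_{j\notin T_z}\sin\bigl(ab_j(z)\bigr)\Bigr]\cos\bigl(a^2U(z)+aR(z)+\gamma_z\bigr)+O(a^{-n-2}),
\end{equation}
where the sum is over the vertices of $Q$ and, in the notation (\ref{mug}),
\begin{align*}
A_z&=\frac{2^{q-n}}{\pi^{n/2}\Delta_z}\sqrt{\frac{10\pi}{m^2\cV(z)}}\;\prod_{k=1}^nz_k\prod_{j\in T_z}\frac{g_j\sgn\mu_j}{|\mu_j|^{3/2}}\ \ne0,\\
\gamma_z&=P(z)-\sum_{j\in T_z}\frac{g_j^2}{4\mu_j}+\frac\pi4\Bigl(1+\sum_{j\in T_z}\sgn\mu_j\Bigr)+\frac\pi2(2n-q).
\end{align*}
In particular $a^{n+1}\Psi$ is bounded, does not tend to zero, and changes sign infinitely often. In Model A, (\ref{main}) is a single cosine, for every boundary geometry and field.
\end{theorem}

\begin{proof}
We first deform the contour so that $\re(iU)>0$ everywhere except at the vertices.

Start from the piecewise linear maps above, for which $z(r)\in Z_0$. Multiply $x(r)$ by a cutoff that vanishes near each vertex and equals $1$ outside slightly larger neighbourhoods, and reset $z=r+x$. This pair is still admissible. The compact set $X_0=\{x(r)=0\}$ now lies in the union of $Z_0$ and these neighbourhoods.

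We construct a vector field $Y$ near $X_0$. In the neighbourhood of a vertex take $Y=-\sum_{j\in T_z}(\sgn\mu_j)\,y_j\,\partial/\partial y_j$. Any other point of $X_0$ lies in the relative interior of a face of positive dimension. That face contains an edge of $Q$. By (ND) and (\ref{mono}), a suitably oriented constant field along that edge has $dU(Y)<0$ near the point. We use it on a neighbourhood meeting only the facets through the point. Patch these fields by a partition of unity, keeping the first form near the vertices. If $\varrho$ denotes the distance to the set of vertices, the resulting compactly supported field satisfies
\[
|dy_j(Y)|\le Cy_j,\qquad|Y|\le C\varrho,\qquad dU(Y)\le0,\qquad dU(Y)\le-c\varrho\ \text{ near }X_0 .
\]

Put $\Gamma_\eta=\Gamma+i\eta Y$ for small $\eta>0$. Since $y_j(r)\le2|y_j(\Gamma(r))|$, the deformation changes each $y_j$ by a factor $1+O(\eta)$. It thus preserves the facets and the branches of $\sqrt{y_j}$. It takes place where $\Ieff$ is analytic, so (\ref{psiplus}) is unchanged. On the support of $Y$, (\ref{basic}) and Taylor's theorem give
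\[
\re\,iU(\Gamma_\eta(r))\ge c|x|-\eta\,dU_r(Y)-C\eta|x|-C\eta^2|Y|^2 .
\]
For a small fixed $\eta$ this is positive except at the vertices. By (\ref{basic}) and (\ref{expand}), the complement of any fixed neighbourhood of the vertices contributes $O(e^{-ca^2})$.

Near a vertex $z$ the contour is the product of the rays
\[
y_j=(1-i\eta\sgn\mu_j)\,t_j^2/a^2,\qquad t_j\ge0,\quad j\in T_z .
\]
Take out the factor $a^{-1}e^{-i(a^2U+aR+P)(z)}$. On a small enough neighbourhood the remaining integrand is bounded by $Ce^{-c|t|^2+C|t|}$. Now make the following replacements:
\begin{itemize}
\item $U$ by its linear part at $z$;
\item $b_j$ by $g_j\sqrt{y_j}$ for $j\in T_z$;
\item $\sqrt{\pi/D}$ by $a^{-1}e^{-i\pi/4}(10\pi/m^2\cV(z))^{1/2}$;
\item $R$, $P$, the $r_k$ and the other $b_j$ by their values at $z$.
\end{itemize}
By (\ref{expand}) the error is $O(a^{-1})$ times a polynomial in $t$ times a bound of the same form. The integral now factorises. Along each ray, the substitution $y=t^2/a^2$ gives
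\[
\int2i\sin(ag\sqrt y)\,e^{-ia^2\mu y}\,dy=\frac2{a^2}\int t\,e^{igt-i\mu t^2}\,dt
=\frac{\sqrt\pi\,g\sgn\mu}{a^2|\mu|^{3/2}}\exp\Bigl(\frac{ig^2}{4\mu}-\frac{i\pi}4\sgn\mu\Bigr),
\]
where the second integral runs over a full rotated line. Each facet not through $z$ contributes $2i\sin(ab_j(z))$, and the change of variables contributes $1/\Delta_z$. Collecting the factors gives (\ref{main}).

Finally, expand the sum in (\ref{main}) in exponentials $e^{i(a^2U'+aR')}$. All of them have $U'\ne0$. By (\ref{min}), and because $b_j(z_*)>0$ for $j\notin T_{z_*}$, the exponential with $U'=U(z_*)$ and $R'=R(z_*)-\sum_jb_j(z_*)$ occurs only once and cannot cancel. Distinct exponentials are orthogonal in the mean over long intervals of $a$. So the bounded function $a^{n+1}\Psi$ has mean zero and positive mean square. It can therefore neither tend to zero nor keep one sign.
\end{proof}

Compare these exponentials with (\ref{local}) at $t_j=g_j/2\mu_j$. Up to constant prefactors and errors $O(a^{-1})$, they are the weights $e^{-I_\kappa}$ of the stationary points of Theorem~\ref{T1} and their conjugates. The exponential that cannot cancel belongs to the classical Lorentzian solution.

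\subsection{Examples}\label{ex}

\emph{One interior length.} In \cite{CW}, $K=\alpha_4$ has vertices $v\in\mathbb Z_5$, with $L_{v,v+1}=1$, $L_{v,v+2}=\sqrt\beta$ and $\phi_v=\phi_b$. Exchanging the two kinds of edge if necessary, an anisotropic boundary has $1<\beta<(3+\sqrt5)/2$. Then
\[
|\tau|=\tfrac1{12}\sqrt{(\beta+1)(3\beta-1-\beta^2)},\qquad\rho_\tau^2=\frac{\beta^2+\beta+1}{4(\beta+1)}.
\]
In Model A the vertex is $z=\frac12$, with $\Delta_z=2$, $g=5\sqrt2\,\pi$ and
\[
\cV=\frac{5\beta}{96}\sqrt{3\beta-1-\beta^2},\qquad U=\Bigl(6H^2+\frac25m^2\phi_b^2\Bigr)\cV,\qquad\mu=\frac{\beta+1}{\beta^2}\,U .
\]
Theorem~\ref{T3} gives
\begin{equation}
\Psi=-\frac{5\sqrt5\,\pi}{m\,\cV^{1/2}\mu^{3/2}\,a^2}\cos\Bigl(a^2U+aR(\tfrac12)-\frac{32\,\cV\phi_b^2}{5m^2}-\frac{25\pi^2}{2\mu}\Bigr)+O(a^{-3}).
\end{equation}
The leading coefficient grows like $(3\beta-1-\beta^2)^{-1}$ towards maximal anisotropy. The error bound is for fixed $\beta$. At $\beta=1$ all ten edges are shortest and $g$ doubles.

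\medskip
\emph{Five interior lengths.} Take the same data in Model B, with $\sqrt\beta=1+\varepsilon$, and write $x=r^\circ-r$. Then $Q$ is given by $x_v+x_{v+1}\ge0$ and $x_v+x_{v+2}\ge-\varepsilon$. Starting at $x=0$ and following the five edges out of each vertex, one finds eleven vertices, each on exactly five facets:
\[
0,\qquad\tfrac\varepsilon2(1,1,-1,1,-1),\qquad\varepsilon(1,0,0,1,-1),
\]
and their cyclic permutations. The bounded edges join the first type to the second and the second to the third, and $\sum_vx_v$ changes by $\varepsilon/2$ along each. At the equilateral point $dU$ is a positive multiple of $\sum_vdx_v$. So (ND) holds for small $\varepsilon>0$, and $z_*=r^\circ$.

By local uniqueness the solution near $z_*$ is invariant under $\mathbb Z_5$. It is therefore the late-time solution of \cite{CW}, which is thus a nondegenerate solution of the untruncated equations. The untruncated wave function is $a^{-6}$ times a sum of eleven terms, with three distinct values of $U$, up to $O(a^{-7})$.

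\medskip
\emph{Arbitrary topology.} Suppose $K$ has a vertex of degree four, as can be arranged by subdividing one tetrahedron. We show that (ND) is then generic in Model B for small anisotropy. Its first part holds for $(L_e)$ outside finitely many hyperplanes.

An edge direction $\omega$ of $Q$ spans the solutions of a system of equations $\omega_v+\omega_w=0$, so it can be scaled to have entries $0,\pm1$. Put $\omega(\tau)=\sum_{v\in\tau}\omega_v$. At the equilateral point $dU(\omega)$ is a nonzero multiple of $\sum_\tau\lambda_\tau\omega(\tau)$.

Suppose all $\omega(\tau)$ vanished. The neighbours of the vertex of degree four would then share one value, and the vertex itself would carry $-3$ times that value. All five would be zero, and passing from each tetrahedron to its neighbours would give $\omega=0$. So some $\omega(\tau)\ne0$.

In $\sum_\tau\lambda_\tau\omega(\tau)$ the coefficient of $m^2\phi_v^2/10$ is $C_v=\sum_{\tau\ni v}\omega(\tau)$. These do not all vanish, since $\sum_v\omega_vC_v=\sum_\tau\omega(\tau)^2>0$. There are finitely many possible $\omega$. Hence for $(\phi_v)$ outside finitely many quadrics, the second part of (ND) holds for all sufficiently small $\varepsilon$.

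\section{Conclusions}

The convergence and late-time oscillation found in \cite{CW} do not depend on the symmetry of that model. With one interior length they hold for every boundary triangulation, geometry and scalar field. The wave function is then a single cosine, governed by a unique Lorentzian solution and its conjugate. For nearly equilateral boundaries of any topology, convergence survives integration over all the interior lengths, and so does the oscillation under condition (ND).

Two limitations remain in Model B. First, the allowed anisotropy depends on the triangulation, and we have not estimated it. Second, closing the contour brings in Lorentzian stationary points on the other sheets, where some deficit angles are lowered by $4\pi$. These contribute at the same order as the classical solution, an effect that cannot be seen with one interior length. We do not know whether some other convergent contour selects the classical solution alone.

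\end{document}
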